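# A short proof of the formula for packing eight squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badger determined the smallest square that holds eight axis-parallel squares of prescribed sides. Its side is a minimum of 23 convex functions, and of no fewer. We give a short, self-contained proof of both statements that needs no computer. The lower bound is an argument about monotone subsets of eight points. All 23 packings come from one pattern, and minimality follows from a local argument.

## 1. Introduction

Let $\ell_2^\downarrow$ be the cone of square-summable sequences $s_0\ge s_1\ge\dots\ge0$. Let $L_n^*(s)$ be the least side of a square containing axis-parallel squares of sides $s_0,\dots,s_{n-1}$ with disjoint interiors. Squares of side zero are absent.

A *word* is a subset of the labels $\{0,\dots,7\}$, written as a string. Its *sum* is $[w]=\sum_{i\in w}s_i$, so that $[047]=s_0+s_4+s_7$. Each of the 23 rows $\omega$ of Table 1 lists some words, and $\omega(s)$ denotes the largest of their sums.

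A *strategy* is a pair of strict partial orders on the labels such that any two labels are comparable in at least one of them. Its *cost* is the largest sum of a word that is totally ordered by one of the two orders. A family of strategies is *complete* if the minimum of their costs is $L_8^*$.

**Theorem** (Badger [1, Theorem 1.1]).

**(a)** For every $s\in\ell_2^\downarrow$,
$$L_8^*(s)=\max\Big(L_7^*(s),\ \min_\omega\omega(s)\Big)=\min_\omega\max\big(L_6^*(s),\omega(s)\big),$$
where $L_6^*(s)=\max([01],[234],[145])$.

**(b)** Each function $\max(L_6^*,\omega)$ is the cost of an explicit strategy.

**(c)** If $L_8^*=\min(h_1,\dots,h_m)$ with real-valued convex functions $h_k$ on $\ell_2^\downarrow$, then $m\ge23$. In particular, every complete family has at least 23 strategies.

### Previous work

The formulas for at most seven squares are proved in [2]. The only earlier proof for eight squares that I know of is the one in [1].

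Its lower bound imports from [2] the six- and seven-square formulas, a column bound, and several lemmas on sliding the largest square into a corner. It then proves eight further inequalities $L_8^*\ge b_1,\dots,b_8$, with more auxiliary lemmas. Its upper bound checks containment and 28 pairwise separations for each of 23 lists of coordinates. Its proof of (c) evaluates the formula at the 253 pairwise sums of 23 vectors. These last two verifications are carried out by a program.

### What is new

The theorem is Badger's. The contribution here is a simpler proof of each part.

* **Lower bound (§3).** We replace the squares by points, using the sequence pairs of Murata et al. [4]. Each pair of points is related in exactly one way, and no square is ever moved. Five short lemmas then suffice. The six- and seven-square formulas are not assumed.
* **Upper bound (§4).** One permutation of length eight yields all 23 strategies. They replace the table of coordinates that specifies the strategies in [1], and they have exactly the same costs.
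* **Minimality (§5).** We use vectors at which one row alone is optimal and, with five exceptions, all its words have equal sums. The formula then need not be evaluated at any sum of two vectors.

Several intermediate statements are adapted from Badger's. Lemma 2 refines his column bound, Lemma 3 is his $b_3$, and Lemma 4 is his covering-chain lemma. Lemma 5 replaces his four-square frame together with $b_2,b_6,b_7,b_8$, and Lemma 6 replaces $b_4,b_5$. The case division in Proposition 7 follows [1, §§4.1 and 5.1], and the use of pairwise incompatible vectors for (c) is also his.

No result of [1] or [2] is assumed. The only outside fact used is the five-point case of the Erdős–Szekeres theorem [3], stated in §2.

**Table 1.** The column "words" defines the 23 functions. The columns to its right are used in §4, and the blocks I–VI in §5.

| block | row | words | A | B | C | D | E | F | G | extra |
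|---|---|---|---|---|---|---|---|---|---|---|
| I | α | 047, 056, 127, 135 | 2 | 5/6 | – | 7 | 1 | 4 | 3 | |
| I | γ | 037, 056, 126 | 1 | 3/7 | – | 6 | 2 | 5 | 4 | 137 |
| I | δ | 045, 127, 136 | 1 | 4/5 | – | 7 | 2 | 6 | 3 | 067, 137 |
| I | η | 036, 127 | 1 | 3/6 | – | 7 | 2 | 5 | 4 | 057, 136 |
| I | θ | 027, 056, 136 | 1 | 2/7 | – | 6 | 3 | 5 | 4 | 127 |
| II | β | 037, 056, 136, 2567 | 1 | 2 | 7 | 6 | 3 | 5 | 4 | 137 |
| II | ι | 047, 056, 135, 2567 | 1 | 2 | 7 | 6 | 4 | 5 | 3 | 136 |
| II | λ | 045, 136, 2567 | 1 | 2 | 5 | 7 | 4 | 6 | 3 | 067, 137 |
| III | ε | 056, 134, 2467 | 2 | 1 | – | 5 | 3 | 6/7 | 4 | 136 |
| III | κ | 056, 124, 3467 | 3 | 1 | – | 5 | 2 | 6/7 | 4 | 126 |
| IV | μ | 056, 135, 1467 | 1 | 2 | – | 5 | 3 | 6/7 | 4 | |
| IV | π | 056, 1367 | 1 | 2 | – | 6/7 | 3 | 5 | 4 | 1467 |
| IV | ρ | 056, 136, 1457 | 1 | 2 | – | 6 | 3 | 5/7 | 4 | |
| IV | χ | 0567, 136 | 1 | 2 | – | 6+7 | 3 | 5 | 4 | 2567 |
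| V | ζ | 067, 124, 3456 | 3 | 1 | – | 7 | 2 | 6 | 4/5 | 126, 3457 |
| V | ο | 047, 125, 3456 | 3 | 1 | – | 4 | 2 | 7 | 5/6 | 127, 3567 |
| VI | ν | 067, 137, 1456 | 1 | 2 | – | 7 | 3 | 6 | 4/5 | 1457 |
| VI | ψ | 14567 | 1 | 2 | – | – | 3 | – | 4/5/6/7 | |
| VI | ξ | 135, 1367, 2456 | 1 | 2+4 | – | 3 | 5 | – | 6/7 | |
| VI | σ | 1467, 2356 | 1 | 2+3 | – | 4 | 5 | – | 6/7 | |
| VI | τ | 1456, 2367 | 1 | 2+3 | – | 4/5 | 6 | – | 7 | 1457 |
| VI | υ | 1567, 2346 | 1 | 2+3 | – | 5 | 4 | – | 6/7 | |
| VI | φ | 125, 1267, 3456 | 1 | 3+4 | – | 2 | 5 | – | 6/7 | |

## 2. From squares to points

Fix $s$ and $L$. A word $w$ *fits* if $[w]\le L$, and is *heavy* otherwise. A row fits if all its words fit. We call $01$, $234$ and $145$ the *base words*.

A word $u$ *dominates* $v$ if $v$ is obtained from $u$ by deleting labels or replacing labels by larger ones. In that case $[u]\ge[v]$. We use this constantly, often without comment.

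A *diagram* consists of eight points in the plane, labelled $0,\dots,7$, no two on a horizontal or vertical line. A pair of points is *red* if the segment joining them has positive slope, and *blue* otherwise. We also say that one point is red, or blue, *to* the other. A *chain* is a set whose pairs all have the same colour, that is, a monotone subset. Relative positions are written NE, NW, SE and SW.

The eight symmetries of a square act on diagrams. They preserve chains, possibly swapping the colours, and the two diagonal reflections preserve the colours. The Erdős–Szekeres theorem says that **any five points contain a chain of three**.

The relations "SW of" and "NW of" form a strategy, whose cost is the largest sum of a chain. The next lemma is the sequence-pair theorem of [4]. We include a proof for completeness.

**Lemma 1.** *The eight squares can be packed in $[0,L]^2$ if and only if there is a diagram in which every chain fits.*

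*Proof.* Given such a diagram, let $x_i$ be the largest sum of a red chain lying SW of $i$. Let $y_i$ be the largest sum of a blue chain lying NW of $i$. Empty chains are allowed. Then $x_i+s_i\le L$ and $y_i+s_i\le L$. Moreover $x_i+s_i\le x_j$ if $i$ is SW of $j$, and $y_i+s_i\le y_j$ if $i$ is NW of $j$. So the points $(x_i,y_i)$ are the lower left corners of a packing.

Conversely, take a packing by squares $Q_i=[x_i,X_i]\times[y_i,Y_i]$. We ignore labels of side zero, whose points can be added anywhere at the end. For $a\ne b$, write $a\to b$ if $x_a<X_b$ and $y_a<Y_b$. Since the interiors are disjoint, this relation has no cycle of length two.

Suppose it has a cycle. On a shortest one, take $a\to b\to c$ with $X_b$ least. Then $a\not\to c$ and $b\not\to a$, while $x_a<X_b\le X_c$ and $x_b<X_b\le X_a$. Hence $Y_c\le y_a<Y_a\le y_b$, which contradicts $b\to c$.

So the relation extends to a linear order. If $a$ precedes $b$ in it, then $b\not\to a$, so $Q_a$ is entirely left of or entirely below $Q_b$. By reflection, there is a second order with "above" in place of "below". Use the ranks in these two orders as the coordinates of a diagram. If $a$ is SW of $b$, then $Q_a$ is left of $Q_b$. If $a$ is NW of $b$, then $Q_a$ is below $Q_b$. Thus every chain fits. ∎

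## 3. The lower bound

Throughout this section, fix a diagram in which every chain fits. Thus *a heavy word is never a chain*. The pair $01$ is a chain, so it fits, and therefore

$$0ab\text{ heavy}\quad\Longrightarrow\quad s_a+s_b>s_1.\tag{1}$$

We will often arrange that all other points lie to the right of $0$. We then call a point *upper* or *lower* according as it lies above or below $0$. In this situation, if $a$ is left of $b$ and $0ab$ is not a chain, then

$$ab\text{ is blue when }a\text{ is upper, and red when }a\text{ is lower.}\tag{2}$$

Indeed, otherwise the sequence $0,a,b$ would be monotone.

**Lemma 2.** *Let $k\in\{5,6,7\}$, and suppose that $13k$ is heavy. Then, up to swapping the colours, $23j$ is a red chain for every $4\le j\le k$, and $04\cdots k$ or $14\cdots k$ is a blue chain. In particular, $14\cdots k$ fits.*

*Proof.* Among the five points $0123j$, every triple except $23j$ dominates $13k$. So $23j$ is a chain. It has the colour of $23$, say red.

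Let $4\le i<j\le k$. Since $02i$ is heavy, (1) gives $[23ij]>[13j]>L$. So $ij$ is blue. Among the five points $012ij$, the triple $2ij$ has both colours, and the triples containing two of $0,1,2$ are heavy. Hence $0$ or $1$ is blue to both $i$ and $j$. As this holds for every pair $i,j$, one of $0,1$ is blue to all of $4,\dots,k$. ∎

**Lemma 3.** *At least one of $127$ and $2567$ fits.*

*Proof.* Suppose $127$ is heavy, so that no chain of three contains two of $0,1,2$. Name these points $z,a,b$ so that $za$ and $zb$ have one colour and $ab$ has the other. Then $a$ and $b$ lie in the same quadrant at $z$, by symmetry the NE one. So $ab$ is blue.

Any other point $x$ is red to some $v\in\{a,b\}$, and hence blue to $z$. It is therefore not NE of $v$, so it is SW of $v$.

Now take a chain of three in $34567$. If it is blue, add $z$. If it is red, add a point of $\{a,b\}$ lying NE of its top point. The resulting chain dominates $2567$. ∎

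**Lemma 4.** *Let $k\in\{6,7\}$, and suppose that $\{0,k-1,k\}$ is heavy. Then $\{1,\dots,k\}$ is the union of two chains that have exactly one common point $j$, and $j\ne k$.*

*Proof.* Consider only the points $0,\dots,k$. No chain of three contains $0$, so no two points lie in opposite quadrants at $0$. By symmetry, we may assume that $1,\dots,k$ lie to the right of $0$.

Name the two rightmost points $j,j'$ so that $j\neq k$. Let $U$ and $V$ be the sets of upper and lower points other than $j,j'$. By (2), $U$ forms a blue chain with either of $j,j'$, and $V$ forms a red chain with either. Take $U\cup\{j\}$ and $V\cup\{j\}$. Add $j'$ to the first if $jj'$ is blue, and to the second if it is red. ∎

**Lemma 5.** *Suppose that $047$, $0567$, $1356$, and at least one of $124$ and $3467$ are heavy. Then the points $1,2,3,4$ can be named $p,q,t,b$ so that, up to swapping the colours, $pqt$ is a red chain and $btxy$ is a blue chain for some distinct $x,y\in\{5,6,7\}$.*

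*Proof.* By (1), $[34567]>[1356]$ and $[2347]>[123]\ge[124]$. Also $2347$ dominates $3467$. So $34567$, $2347$ and $1234$ are heavy.

Call $1,2,3,4$ the *core* points. No chain of three contains $0$ and a core point. If all core points had the same colour to $0$, they would form a chain of the other colour. So by symmetry one is NE of $0$ and another is SE of $0$. The opposite quadrants are then empty, and (2) applies to every pair containing a core point.

Let $t$ be the rightmost core point. The other three are not all upper or all lower, since $1234$ is not a chain. After a reflection, two of them, $p$ and $q$, are lower, and the third, $b$, is upper. By (2), $pqt$ is red and $bt$ is blue.

Let $x\in\{5,6,7\}$. We apply (2) in two cases.

* If $x$ is upper and left of $t$, then it is blue to $b$ and $t$.
* If $x$ is lower or right of $t$, then it is red to $p$ and $q$. Since $2347$ is heavy, it is blue to $t$. A lower point left of $t$ would be red to $t$, so $x$ is right of $t$. Hence it is also blue to $b$.

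It remains to find a blue pair in $567$. Suppose instead that $567$ is a red chain, and consider its leftmost point, which is also its lowest. If that point is upper, then $0567$ is a chain. If it is lower, then by the second case all of $5,6,7$ lie right of $t$, and $pq567$ is a red chain. Both words are heavy. ∎

**Lemma 6.** *Suppose that $135$, $045$, $027$, $1367$, $1457$ and $0567$ are heavy. Then $037$ fits, and so does at least one of $036$, $126$ and $2567$.*

*Proof.* By Lemma 2 with $k=5$, we may assume that $234$ and $235$ are red chains and that $145$ is a blue chain. Since $045$ is not a chain, $0$ is red to $4$ or $5$. It is therefore blue to $2$ and $3$, as $035$ is heavy. Since $123$ is not a chain, $1$ is blue to $2$ or $3$. It is therefore red to $0$.

By diagonal reflections, put $1$ NE of $0$ and $2$ SE of $0$. As $027$ is heavy, no chain of three contains $01$ or $02$. So all other points lie to the right of $0$, with $1$ upper and $2,3$ lower.

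Let $c$ be the right one of $2,3$. Let $m$ be the left one of $4,5$. It is also the higher one, so it is upper. The upper point $1$ is blue to $2$ or $3$, so it is left of $c$. The lower point $c$ is red to $m$, so it is left of $m$. Thus $m$ is SE of $1$.

Let $e\in\{6,7\}$. We claim that *$e$ is red to $4$ or $5$*. Otherwise $e$ is red to $1$, since $1457$ is heavy. It is then blue to $0$, and so lower. Being below $m$ and blue to $m$, it is SE of $m$ and hence SE of $1$, a contradiction.

By (1) applied to $027$, we have $[2357]>[135]>L$. So the claim implies that *$e$ is blue to $2$ or $3$*. There are two cases.

* If $e$ is lower, then it is blue to $0$, hence red to $2$, hence blue to $3$. So $03e$ is a chain.
* If $e$ is upper, then it is red to $0$, hence blue to $1$. Being blue to $2$ or $3$, it is left of $c$, and so left of $4$ and $5$. Being red to $4$ or $5$, it is below $m$, and so below $1$. Thus the sequence $0,e,m$ runs NE, and the sequence $1,e,c$ runs SE.

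If $6$ and $7$ were both upper, then $067m$ or $167c$ would be a chain, according to the colour of $67$. Both words are heavy. So one of $6,7$ is lower, and $037$ fits. If $6$ is lower, then $036$ fits and we are done.

Assume then that $6$ is upper and $7$ is lower, so that $27$ is red and $37$ is blue. If $2$ is right of $6$, then $126$ is a blue chain and we are done. Otherwise $2$ is SW of $6$, and $c=3$. If $7$ were right of $6$, then $1367$ would be a blue chain, but it is heavy. So $7$ is SW of $6$. Then $276m$ is a red chain, and $2567$ fits. ∎

**Proposition 7.** *The base words fit, and some row of Table 1 fits.*

*Proof.* We know that $01$ fits. The five points $01234$ contain a chain of three, so $234$ fits. The word $145$ fits if $135$ does, and by Lemma 2 otherwise.

Suppose that no row fits. Then $1356$ is heavy, since it dominates both words of $\tau$.

**Step 1: $067$ fits.** Suppose not. Then (1) gives $[34567]>[1356]$, so every word of five labels is heavy. The two chains of Lemma 4 with $k=7$ therefore have four points each. If their common point $j$ is not $6$, replace $j$ by $6$ in the chain that does not contain $6$. Since $j<6$, the new word still fits.

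We now have two fitting words of length four that cover $1,\dots,7$ and share only $6$. The one containing $1$ does not dominate $1356$. So the pair is one of
$$(1267,3456),\quad(1367,2456),\quad(1467,2356),\quad(1567,2346),\quad(1456,2367).$$
By (1), $s_5<s_6+s_7$, so $[125]<[1267]$ and $[135]<[1367]$. Thus $\varphi,\xi,\sigma,\upsilon$ or $\tau$ fits, respectively. This is a contradiction.

**Step 2: $136$ fits and $0567$ is heavy.** If $136$ is heavy, then $1456$ fits by Lemma 2. Row $\nu$ then shows that $137$ is heavy, so $\psi$ fits by Lemma 2 again. Hence $136$ fits, and row $\chi$ shows that $0567$ is heavy.

**Step 3: $056$ fits.** Suppose not, and apply Lemma 4 with $k=6$. One of the two chains has at least four points, so $3456$ fits. By row $\zeta$, the word $124$ is heavy, and by (1) so is $2456$. That chain is therefore exactly $3456$, and the other is $12j$ with $j\le5$. So $125$ fits. Rows $o$ and $\varphi$ now show that $047$ and $1267$ are heavy.

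Apply Lemma 5. Since $124$ is heavy, $pqt$ does not contain both $1$ and $2$. So $b\in\{1,2\}$, the pair $34$ is red, and hence the chain $3456$ is red. But $t$ is blue to $5$ or $6$, so $t\notin\{3,4\}$. Thus the chain $btxy$ dominates $1267$, a contradiction.

**Step 4: $135$ is heavy.** Suppose it fits. By Lemma 3 and rows $\alpha,\iota$, the word $047$ is heavy. By row $\kappa$, so is $124$ or $3467$. Apply Lemma 5.

* If $b=1$, then $1467$ fits, so $\mu$ fits.
* If $b=2$, then $134$ and $2467$ fit, so $\varepsilon$ fits.
* If $b\in\{3,4\}$, then $124$ and $3467$ fit, so $\kappa$ fits.

Each case is a contradiction.

**Step 5: conclusion.** By Lemma 3 and rows $\delta,\lambda$, the word $045$ is heavy. By rows $\theta,\pi,\rho$, so are $027$, $1367$ and $1457$. Lemma 6 applies, and $037$ fits. By rows $\beta,\gamma$, the words $2567$ and $126$ are heavy. So $036$ fits by Lemma 6, and $127$ fits by Lemma 3. Thus $\eta$ fits, the final contradiction. ∎

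## 4. One pattern for all the packings

Place eight *slots* in the plane as follows.

```
. A . . . . . .
. . . . . . F .
. . . . D . . .
. . . . . . . G
0 . . . . . . .
. . . C . . . .
. . . . . E . .
. . B . . . . .
```

The maximal chains of slots are
$$\begin{aligned}
\text{red: }&\ \mathrm{0A,\ \ 0DF,\ \ 0G,\ \ BCDF,\ \ BCG,\ \ BEF,\ \ BEG};\\
\text{blue: }&\ \mathrm{0B,\ \ 0CE,\ \ AB,\ \ ACE,\ \ ADE,\ \ ADG,\ \ AFG}.
\end{aligned}\tag{3}$$

Each row $\omega$ of Table 1 defines a diagram $\Delta_\omega$. Put the point $0$ in slot $0$, and fill the other slots as the row indicates. A dash leaves the slot empty. An entry such as $2{+}3$ is a tiny red chain placed at the slot, and an entry such as $6/7$ is a tiny blue chain.

To find the largest sum of a chain of $\Delta_\omega$, substitute the entries into (3). A chain can use all of a tiny chain of its own colour. It can use only one point of a tiny chain of the other colour, and the least label gives the largest sum. For example, row $\alpha$ gives
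$$\begin{aligned}
\text{red: }&\ 02,\ \mathbf{047},\ 03,\ 457,\ 35,\ 145,\ \mathbf{135};\\
\text{blue: }&\ \mathbf{056},\ 01,\ 256,\ 12,\ \mathbf{127},\ 237,\ 234.
\end{aligned}$$
The bold words are those of $\alpha$, and the others are dominated by base words.

In every row, the substitution produces all the words of that row. Every other word it produces is either dominated by a base word or listed in the column "extra". Each extra word is dominated by a word of its own row.

*Proof of (a) and (b).* Put $\Lambda=\max([01],[234],[145])$. We have just shown that the cost of $\Delta_\omega$ lies between $\omega$ and $\max(\Lambda,\omega)$. It is also at least $\Lambda$, by Proposition 7 with $L$ equal to that cost. So the cost is exactly $\max(\Lambda,\omega)$.

Lemma 1 and Proposition 7 now give
$$L_8^*=\min_\omega\max(\Lambda,\omega)=\max\big(\Lambda,\min_\omega\omega\big).\tag{4}$$
When $s_6=s_7=0$, we have $\psi=[145]\le\Lambda$, so (4) gives $L_6^*=\Lambda$. Finally, $\Lambda=L_6^*\le L_7^*\le L_8^*$, so $\Lambda$ may be replaced by $L_7^*$ in the last expression of (4). ∎

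## 5. Twenty-three convex functions are needed

Table 2 gives, for each row $\omega$, a side vector $p_\omega$ (to be extended by zeros) and a number $L$. They have the following properties, which are checked by addition.

1. The base words and the words of $\omega$ fit.
2. Every word of $\omega$ has sum exactly $L$, with five exceptions: $067$ in $\nu$, $056$ in $\iota$, $136$ in $\chi$, $135$ in $\xi$, and $125$ in $\varphi$.
3. Every other row has a heavy word.

The last column certifies property 3. It lists heavy words, each followed by rows, or whole blocks of rows, that have a word dominating it.

**Table 2.**

| row | $p_\omega$ | $L$ | heavy words (rows excluded) |
|---|---|---|---|
| α | 10, 8, 8, 7, 6, 6, 5, 5 | 21 | 4567 (II–VI), 037 (γ η θ), 045 (δ) |
| γ | 14, 12, 11, 10, 9, 9, 7, 6 | 30 | 4567 (II–VI), 135 (α), 045 (δ), 036 (η), 027 (θ) |
| δ | 11, 10, 9, 9, 7, 7, 6, 6 | 25 | 4567 (II–VI), 135 (α), 037 (γ η θ) |
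| η | 15, 14, 13, 11, 10, 10, 8, 7 | 34 | 4567 (II–VI), 135 (α), 126 (γ), 045 (δ), 027 (θ) |
| θ | 12, 11, 10, 9, 8, 8, 7, 5 | 27 | 4567 (II–VI), 135 (α), 126 (γ), 045 (δ), 036 (η) |
| β | 8, 7, 6, 5, 4, 4, 3, 2 | 15 | 1567 (IV, VI), 135 (III, V, α ι), 045 (δ λ), 126 (γ), 036 (η), 027 (θ) |
| ι | 12, 10, 9, 7, 6, 5, 4, 4 | 22 | 1567 (IV, VI), 127 (I, V), 134 (III), 037 (β), 045 (λ) |
| λ | 9, 8, 7, 6, 4, 4, 3, 3 | 17 | 1567 (IV, VI), 127 (I, V), 135 (III, ι), 037 (β) |
| ε | 12, 9, 7, 6, 6, 5, 4, 4 | 21 | 1567 (IV, VI), 047 (I, II, ο), 124 (κ ζ) |
| κ | 13, 9, 8, 7, 7, 6, 5, 5 | 24 | 3456 (V, VI), 047 (I, II), 1567 (IV), 2467 (ε) |
| μ | 12, 8, 7, 7, 6, 5, 3, 3 | 20 | 3456 (V, VI), 047 (I, II), 134 (III), 1367 (π), 1457 (ρ), 0567 (χ) |
| π | 10, 7, 6, 6, 5, 5, 2, 2 | 17 | 3456 (V, VI), 135 (III, α ι μ), 037 (β γ η θ), 045 (δ λ), 1457 (ρ), 0567 (χ) |
| ρ | 12, 9, 8, 8, 5, 5, 4, 2 | 21 | 3456 (V, VI), 135 (III, α ι μ), 037 (β γ η θ), 045 (δ λ), 1367 (π), 0567 (χ) |
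| χ | 12, 9, 7, 7, 7, 3, 3, 3 | 21 | 047 (I, II, ο), 134 (III, ζ), 1467 (μ π ρ, VI except υ), 2346 (υ) |
| ζ | 9, 6, 5, 4, 4, 4, 3, 3 | 15 | 056 (I–IV), 1567 (VI), 047 (ο) |
| ο | 15, 11, 9, 7, 7, 6, 6, 4 | 26 | 056 (I–IV), 1567 (VI), 124 (ζ) |
| ν | 6, 6, 5, 5, 2, 2, 2, 1 | 12 | 136 (I–V), 2367 (ξ σ τ υ φ), 14567 (ψ) |
| ψ | 8, 8, 7, 7, 2, 2, 2, 2 | 16 | 137 (I–V, ν), 2367 (ξ σ τ υ φ) |
| ξ | 17, 9, 8, 7, 6, 6, 6, 4 | 26 | 067 (I–V, ν), 1456 (ψ τ), 2356 (σ υ), 1267 (φ) |
| σ | 18, 10, 8, 8, 7, 6, 6, 5 | 28 | 067 (I–V, ν), 1456 (ψ τ), 1367 (ξ φ), 2346 (υ) |
| τ | 15, 8, 7, 7, 5, 5, 5, 4 | 23 | 067 (I–V, ν), 14567 (ψ), 1367 (ξ φ), 2356 (σ υ) |
| υ | 12, 7, 5, 5, 5, 4, 4, 4 | 19 | 067 (I–V, ν), 1467 (ψ ξ σ τ φ) |
| φ | 11, 5, 5, 4, 4, 4, 4, 2 | 16 | 067 (I–V, ν), 2456 (ψ ξ σ τ υ) |

*Proof of (c).* Rescale each $p_\omega$ so that its $L$ equals $1$. By (4) and properties 1–3, $L_8^*(p_\omega)=1$.

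Any two distinct rows can be named $\omega,\omega'$ so that
$$\text{some word of }\omega\text{ has sum }1\text{ at }p_\omega\text{ and sum greater than }1\text{ at }p_{\omega'}.\tag{5}$$
Indeed, if one of the two rows is not among the five exceptions, call it $\omega$ and use properties 2 and 3. Otherwise let $\omega$ be the earlier of the two in the order $\nu,\iota,\chi,\xi,\varphi$. For $\omega=\nu,\iota,\chi,\xi$, take the word $1456$, $047$, $0567$, $2456$, respectively. Each of these is heavy at the vectors of all later rows in that order.

Now move from $p_\omega$ a small positive distance towards $p_{\omega'}$. By (5), the function $\omega$ becomes greater than $1$. By property 3 and continuity, the other 22 functions remain greater than $1$. So (4) shows that $L_8^*>1$ somewhere on the segment from $p_\omega$ to $p_{\omega'}$.

Suppose that $L_8^*=\min(h_1,\dots,h_m)$ with convex $h_k$ and $m<23$. Then some $h_k$ equals $1$ at two of the 23 vectors. By convexity, $L_8^*\le h_k\le1$ on the whole segment between them, a contradiction. Hence $m\ge23$.

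The cost of a strategy is a maximum of linear functions, so it is convex. The statement about complete families follows. ∎
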